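\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

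\title[Sharp localization of the CDRP]{Sharp rates and decorrelation in the localization of the continuum directed random polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Zhu proved that the quenched density of a point-to-point continuum directed random polymer of length $t$, observed at time $pt$ and centered at its mode, converges in law to a density proportional to $e^{-\calR_2}$, where $\calR_2$ is a two-sided 3D Bessel process. We find the exact order of the error. For all $0<s<t$, the $L^1$-Wasserstein distance between the centered density at time $s$ and its limit is comparable to $(1+\tau)^{-1/3}$, where $\tau=s(t-s)/t$. The log-density seen from the mode is within $CK\tau^{-2/3}$ of the Bessel process in total variation on $[-K,K]$. We also show that the limit is the same for arbitrary boundary measures supported on the scale $t^{2/3}$, and that the centered densities at several times become independent as soon as the gaps between the times diverge.
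\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The continuum directed random polymer (CDRP) of Alberts, Khanin and Quastel \cite{AKQ} is a random path measure driven by space-time white noise. A path of length $t$ wanders over distances of order $t^{2/3}$. Once the noise is frozen, however, its position at a given time is essentially confined to a region of size one. Das and Zhu \cite{DZ} proved this and identified the shape of the quenched density in that region. Their theorem concerns one time $pt$ with $p$ fixed, pins the ends of the polymer, and gives no rate. In this paper we obtain the optimal rate at all times, allow general boundary conditions, and find the joint law at several times.

\subsection{Background}
Localization in a single favorite region was proved for the stationary log-gamma polymer by Comets and Nguyen \cite{CN}; see \cite{BC} for general lattice polymers. For the CDRP, \cite[Theorems 1.4 and 1.5]{DZ} give the Bessel limit for the point-to-point polymer and for the endpoint of the point-to-line polymer. Building on this, Dunlap, Gu and Li \cite{DGL} computed the limit law of the distance between two independent endpoints. Its density decays with power $3/2$, as predicted by Hwa and Fisher \cite{HF}. In the physical picture of \cite{HF}, this tail comes from rare environments with two competing valleys, and valleys at distance $t^{2/3}$ compete with probability $t^{-1/3}$.

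At zero temperature, Dauvergne, Sarkar and Vir\'ag \cite{DSV} showed that the directed landscape around a point of a geodesic has a Brownian--Bessel small-scale limit, and that the limits at macroscopically separated times are independent. The KPZ equation converges to the directed landscape \cite{Wu}, but this convergence discards everything on spatial scales $o(t^{2/3})$. It therefore does not by itself determine the polymer density on the unit scale.

\subsection{The model and the main results}
Let $\xi$ be a space-time white noise, and let $\calZ(x,s;y,t)$ solve $\partial_t\calZ=\frac12\partial_{yy}\calZ+\calZ\xi$ with initial data $\delta_x$ at time $s$. Then $\calH(x,t)=\log\calZ(0,0;x,t)$ is the narrow wedge solution of the KPZ equation. Given compactly supported probability measures $\mu,\nu$, the CDRP from $\mu$ to $\nu$ is the process $X$ whose law given $\xi$, at times $0=s_0<\dots<s_{d+1}=t$, is proportional to
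\[
\mu(dx_0)\prod_{j=0}^d\calZ(x_j,s_j;x_{j+1},s_{j+1})\,dx_1\cdots dx_d\,\nu(dx_{d+1}).
\]
Write $f^{\mu,\nu}_{s,t}$ for the quenched density of $X(s)$, and $f_{s,t}$ when $\mu=\nu=\delta_0$. The endpoint density $f_{*,t}$ of the point-to-line polymer is proportional to $e^{\calH(\cdot,t)}$. For a density $f$ with leftmost mode $M$, put $\hat f=f(M+\cdot)$. The modes of $f_{s,t}$ and $f_{*,t}$ are almost surely unique \cite[Lemma 3.1]{DZ}.

Let $\calR_k=\sqrt k\,|\mathbf B|$, where $\mathbf B$ is a two-sided standard Brownian motion in $\R^3$, and set
\[
r_k(x)=\frac{e^{-\calR_k(x)}}{\int_\R e^{-\calR_k(y)}dy}.
\]
Let $\calX$ be the Polish space of continuous probability densities in which convergence means convergence both in $L^1(\R)$ and locally uniformly. For random densities $f,g$, let $\calW(f,g)$ be the infimum of $\Ex\|f-g\|_{L^1(\R)}$ over all couplings.

\begin{theorem}[Sharp rate of localization]\label{t:rate}
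There are absolute constants $c,C>0$ such that for all $0<s<t$, with $\tau=s(t-s)/t$,
\[
c(1+\tau)^{-1/3}\le\calW(\hat f_{s,t},r_2)\le C(1+\tau)^{-1/3}.
\]
Along any sequence of pairs $(s,t)$, we have $\hat f_{s,t}\to r_2$ in law in $\calX$ if and only if $\tau\to\infty$. The same statements hold for $\hat f_{*,t}$ and $r_1$, with $\tau=t$.
\end{theorem}

\begin{theorem}[General boundary conditions]\label{t:bdry}
Fix $A>0$, and let $t\to\infty$ with $s/t$ in a compact subset of $(0,1)$. For any probability measures $\mu_t,\nu_t$ supported in $[-At^{2/3},At^{2/3}]$, we have $\hat f^{\mu_t,\nu_t}_{s,t}\to r_2$ in law in $\calX$.
\end{theorem}

\begin{theorem}[Joint localization]\label{t:joint}
Fix $d\ge1$. Let $0=s_0<s_1<\dots<s_{d+1}=t$ vary so that $\min_j(s_{j+1}-s_j)\to\infty$, at any speed. Then $(\hat f_{s_1,t},\dots,\hat f_{s_d,t})$ converges in law in $\calX^d$ to $d$ independent copies of $r_2$.
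\end{theorem}

It follows that the law of $r_2$ can be read off from a single environment.

\begin{corollary}\label{c:lln}
Let $J_t\subset(0,t)$ be intervals with $|J_t|\to\infty$. For bounded continuous $F:\calX\to\R$, the average $|J_t|^{-1}\int_{J_t}F(\hat f_{s,t})\,ds$ converges to $\Ex F(r_2)$ in $L^2$.
\end{corollary}

Theorem \ref{t:rate} rests on an estimate for the KPZ equation around its maximum. Fix $k\ge1$, take independent copies $\calH_i$ of $\calH$ and times $t_i>0$, and define
\begin{equation}\label{e:setup}
S(x)=\sum_{i=1}^k\calH_i(x,t_i),\qquad \frac1\tau=\sum_{i=1}^k\frac1{t_i},\qquad L=\tau^{2/3},\qquad R(x)=S(M)-S(M+x),
\end{equation}
where $M$ is the maximizer of $S$. The density proportional to $e^S$ has the law of $f_{s,t}$ when $k=2$ and $(t_1,t_2)=(s,t-s)$. It has the law of $f_{*,t}$ when $k=1$ and $t_1=t$.

\begin{theorem}[Bessel behavior in total variation]\label{t:bessel}
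There are $c,C>0$, depending only on $k$, such that the following holds for $\tau\ge1$ and $0<K\le cL$. The law of $R|_{[-K,K]}$ has a density with respect to the law of $\calR_k|_{[-K,K]}$, and at a path $\rho$ this density is at most
\[
\exp\Big(C\,\frac{K+\rho(K)^2+\rho(-K)^2}{\tau^{2/3}}\Big).
\]
For every $K>0$ the total variation distance between the two laws is at most $CK\tau^{-2/3}$. It tends to one if $K\tau^{-2/3}\to\infty$.
\end{theorem}

\begin{remark}
Weak convergence on fixed windows is \cite[Theorem 1.10]{DZ}, proved there for $k\le2$. Theorem \ref{t:bessel} shows that $\tau^{2/3}$ is exactly the scale on which the approximation breaks down. We do not prove a matching lower bound in total variation for $K\ll\tau^{2/3}$, and Theorems \ref{t:bdry} and \ref{t:joint} come without rates.
\end{remark}

\subsection{Proof ideas}
As in \cite{DZ}, we combine the Gibbs property of the KPZ line ensemble with the decomposition of a bridge at its maximum. We condition on the differences between the $k$ curves, which leaves a single bridge with an increasing weight. We do not try to show that the weight is close to one near $M$. Instead we use that the weight carried by each side of the path is monotone in the location of the maximum. The cost of deleting the weight on $[M-K,M+K]$ then telescopes when we integrate over $M$, and this gives the factor $K/L$. The normalizing constant is cancelled by a comparison with paths that stay \emph{above} the maximum level on a short interval.

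The mass at distance about $K$ from the mode has mean of order $K^{-1/2}$. A sum over dyadic $K\le L$ then gives the upper bound $L^{-1/2}=\tau^{-1/3}$. The lower bound holds because the polymer, unlike its limit, has a quenched variance of finite mean.

For Theorems \ref{t:bdry} and \ref{t:joint} we prove a stability statement: boundary conditions that agree on the KPZ scale produce, in the same noise, densities that are close in $L^1$. We then insert a thin strip of fresh noise into the polymer. If the strip is placed at the ends, it has no effect. If it is placed at the observation time, it sees Brownian--Bessel boundary conditions whatever $\mu$ and $\nu$ are. The two placements give the same law.

\subsection*{Outline}
Section \ref{s:tools} collects known results, and Section \ref{s:mode} bounds the mode. Theorem \ref{t:bessel} is proved in Section \ref{s:decomp} and Theorem \ref{t:rate} in Section \ref{s:rate}. Section \ref{s:stab} establishes stability, and Section \ref{s:last} completes the remaining proofs.

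\section{Basic framework and tools}\label{s:tools}

\subsection*{Notation}
The constants $c,C>0$ may change between lines and depend only on parameters that have been fixed. The letter $\fC$ denotes a random constant that is tight along the sequence under consideration. We write $g[x,y]=g(y)-g(x)$ and $\osc_Ig=\sup_Ig-\inf_Ig$. Laws $P_n$ are \emph{contiguous} to $Q_n$ if $Q_n(\mathsf E_n)\to0$ implies $P_n(\mathsf E_n)\to0$. Random variables that are tight under $Q_n$ are then tight under $P_n$.

\subsection{The KPZ equation}

\begin{proposition}\label{p:kpz}
\emph{(a) \cite{AJRS}} The field $\calZ$ is continuous and positive, satisfies the Chapman--Kolmogorov equations, and is independent over disjoint time intervals. Its law is invariant under translations, spatial reflection and time reversal. The field $\log\calZ(x,0;y,t)+(x-y)^2/2t$ is stationary in $(x,y)\in\R^2$. For $x\le x'$ and $y\le y'$,
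\begin{equation}\label{e:tp}
\calZ(x,s;y,t)\calZ(x',s;y',t)\ge\calZ(x,s;y',t)\calZ(x',s;y,t).
\end{equation}

\emph{(b) \cite{CG1,CG2}} For $t\ge1$ and $u>0$, $\Pr(|\calH(0,t)+t/24|>ut^{1/3})\le Ce^{-cu^{3/2}}$.

\emph{(c) \cite[Theorem 2.15]{CH}} For $t\ge1$, the process $\calH(\cdot,t)$ can be coupled with a continuous process $G$ as follows. Given $G$ and the values of $\calH(\cdot,t)$ outside $(a,b)$, its law on $[a,b]$ has density $Z^{-1}\exp(-\int_a^be^{G(x)-\calH(x,t)}dx)$ with respect to the Brownian bridge with the same endpoints. For $(a,b)=(-At^{2/3},At^{2/3})$ with $A$ fixed, $Z^{-1}$ is tight over $t\ge1$.
\end{proposition}

We will use the following consequence, for $A$ fixed and $t\ge1$:
\begin{equation}\label{e:contig}
\text{for $N\le At^{2/3}$, the increments of $\calH(\cdot,t)$ on $[-N,N]$ are contiguous to Brownian increments.}
\end{equation}
Indeed, on $[-2At^{2/3},2At^{2/3}]$ the density in (c) is at most $Z^{-1}$. The increments of the bridge on the middle half have a Wiener density bounded in terms of its scaled endpoints, which are tight by (a) and (b).

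Define the scaled sheet by $\Phi_n(x,y)=n^{-1/3}\big(\log\calZ(n^{2/3}x,0;n^{2/3}y,n)+n/24\big)$.

\begin{proposition}\label{p:fp}
As $n\to\infty$, $\Phi_n$ converges in law, locally uniformly, to a rescaled Airy sheet $\Phi$ \cite{Wu}. Let $\phi:[-A,A]\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$. Then on every compact interval the increments of $y\mapsto\max_x(\phi(x)+\Phi(x,y))$ are absolutely continuous with respect to those of standard Brownian motion \cite{SV}.
\end{proposition}

\begin{proposition}\label{p:hor}
Let $\lambda>0$, and let $B^\pm$ be independent two-sided Brownian motions with drifts $\pm\lambda$. Put
\[
Y^-=B^-,\qquad Y^+(y)=B^-(y)+\log\int_{-\infty}^ye^{(B^+-B^-)(x)}dx,\qquad Q(y)=\int_{-\infty}^ye^{-(B^+-B^-)[x,y]}dx.
\]
The joint law of the increments of $(Y^-,Y^+)$ is preserved when both are evolved by the KPZ equation with the same independent noise \cite[Theorem 1.1]{GRSS}. The increments of $Y^+$ are those of a Brownian motion with drift $\lambda$, and its increments on $(-\infty,y]$ are independent of $Q(y)$ \cite{OY}. Finally, $1/Q(y)$ has the Gamma law with shape $2\lambda$ and rate one \cite{Duf}.
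\end{proposition}

\subsection{Brownian objects}
We use three classical facts. All Bessel processes and bridges are three-dimensional.

\smallskip
(B1) Brownian bridges and Bessel bridges are stochastically increasing in their endpoints, by the coupling that merges two paths when they meet. Being Markov with monotone transitions, they are also associated: two increasing functionals are nonnegatively correlated. A Bessel bridge from $0$ to $r$ is the norm of a Brownian bridge in $\R^3$ from the origin to $(r,0,0)$. In particular it dominates a Brownian bridge from $0$ to $r$.

\smallskip
(B2) For a Brownian bridge from $(a,\alpha)$ to $(b,\beta)$, the location $m$ and value $z$ of the maximum have joint density
\begin{equation}\label{e:q}
q(m,z)=\frac{2(z-\alpha)(z-\beta)}{(m-a)(b-m)}\,\varphi_m(z),\qquad z>\max(\alpha,\beta),
\end{equation}
where $\varphi_m$ is the Gaussian density of the bridge at time $m$. Given $(m,z)$, the distances below $z$ on the two sides of $m$ are independent Bessel bridges from $0$ to $z-\alpha$ and to $z-\beta$. See \cite{Den,Imh} and \cite[Section 4]{DZ}.

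\smallskip
(B3) Let $B_1,B_2$ be independent Brownian motions on $[-N,N]$, and let $m$ maximize their sum. Then
\[
B_1[m,m+x]=\tfrac12(-\rho(x)+\mathcal B(x)),\qquad B_2[m,m+x]=\tfrac12(-\rho(x)-\mathcal B(x)),
\]
where $\mathcal B$ is a two-sided Brownian motion with diffusion coefficient $2$, independent of $(m,\rho)$. The two halves of $\rho$ are meanders \cite{Den}. By Imhof's relation \cite{Imh}, $\rho$ is therefore the restriction of a process on $\R$ whose law has a density with respect to that of $\calR_2$. By scaling, the distribution of this density does not depend on $N$. So these laws are contiguous to the law of $\calR_2$ along any sequence of $N$.

\section{Size of the random mode}\label{s:mode}

The first lemma is a standard use of the Gibbs property; compare \cite{DV}. Put $\bar\calH(x)=\calH(x,t)+x^2/2t$.

\begin{lemma}\label{l:osc}
For $t\ge1$, $0<\ell\le t^{2/3}$ and $u>0$, we have $\Pr(\osc_{[0,\ell]}\bar\calH>u\sqrt\ell)\le Ce^{-cu^2}$.
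\end{lemma}

\begin{proof}
Let $u\ge1$, $0<x\le t^{2/3}$ and $b=ut^{2/3}$. By Proposition \ref{p:kpz}(a) and (b), $\calH(b,t)-\calH(0,t)\ge-u^2t^{1/3}$ outside an event of probability $Ce^{-cu^3}$. In that case the chord over $[0,b]$ drops by at most $uxt^{-1/3}\le u\sqrt x$ on $[0,x]$. By Proposition \ref{p:kpz}(c) and (B1), $\calH(\cdot,t)$ dominates the Brownian bridge on $[0,b]$ with the same endpoints. Hence $\Pr(\bar\calH[0,x]<-2u\sqrt x)\le Ce^{-cu^2}$. Stationarity and reflection show that $\bar\calH[0,x]$ is symmetric, so the upper tail obeys the same bound. Dyadic chaining finishes the proof.
\end{proof}

In the setting \eqref{e:setup}, let $\Xi$ be the least integer $u\ge1$ such that $S(x)\le S(0)-x^2/4\tau$ for all $|x|\ge uL$, and put
\[
\Theta=1+L^{-1/2}\sup_{|x|\le5L}R(x).
\]

\begin{lemma}\label{l:mode}
For $\tau\ge1$, the process $S$ almost surely has a unique maximizer $M$. Moreover $|M|\le\Xi L$ and $\Ex e^{c\Xi^2}+\Ex e^{c\Theta^2}\le C$.
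\end{lemma}

\begin{proof}
The process $\bar S(x)=S(x)+x^2/2\tau$ is stationary. Since $L\le t_i^{2/3}$, Lemma \ref{l:osc} bounds its oscillation on each block $[jL,(j+1)L]$. Suppose that $S(x)>S(0)-x^2/4\tau$ for some $|x|\in[jL,(j+1)L]$ with $j\ge1$. Then $\bar S[0,x]\ge j^2\sqrt L/4$, so one of $2j+2$ blocks has oscillation at least $j\sqrt L/8$. This has probability at most $Cje^{-cj^2}$, and summing over $j$ gives $\Pr(\Xi>u)\le Ce^{-cu^2}$.

Thus the maximum is attained in $[-\Xi L,\Xi L]$. It is unique by local absolute continuity with respect to Brownian bridges. On $\{\Xi\le u\}$, the interval $[M-5L,M+5L]$ is covered by eleven out of $Cu$ deterministic blocks, and $x^2/2\tau$ oscillates by at most $Cu\sqrt L$ on it. A union bound gives $\Pr(\Theta>Cu)\le Ce^{-cu^2}$.
\end{proof}

Let $f\propto e^S$. We have $\int_{|x|>uL}e^{-x^2/4\tau}dx\le Cu^{-3}$, and $(\int_0^1e^{S[0,x]}dx)^{-1}$ is tight by Lemma \ref{l:osc}. Therefore
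\begin{equation}\label{e:tight}
\Ex\int_{|x|>u\tau^{2/3}}f(x)\,dx\to0\quad\text{as $u\to\infty$, uniformly over $\tau\ge1$.}
\end{equation}

\section{Decomposition around the joint maximum}\label{s:decomp}

Throughout this section $\tau\ge1$.

\subsection{The Gibbs property of the sum}
Fix $a<b$. Let $\calG$ be generated by the processes $G_i$ of Proposition \ref{p:kpz}(c), the curves $\calH_i(\cdot,t_i)$ outside $(a,b)$, and the differences $\calH_i(\cdot,t_i)-S/k$ on all of $\R$. For independent Brownian bridges, the sum is independent of these differences. Let $\mathbf P$, with expectation $\mathbf E$, be the law of the bridge from $S(a)$ to $S(b)$ with diffusion coefficient $k$. Then, given $\calG$, the law of $S$ on $[a,b]$ has density $W/Z$ with respect to $\mathbf P$, where
\begin{equation}\label{e:gibbs}
W=\exp\Big(-\int_a^bU(x,S(x))\,dx\Big),\qquad Z=\mathbf EW.
\end{equation}
Here $U\ge0$ is $\calG$-measurable, continuous, and decreasing in its second argument. So $W$ is increasing in $S$. The level $z_0=\sup_{x\notin(a,b)}S(x)$ is $\calG$-measurable.

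\subsection{Comparison with the Bessel process}
Put $\mathcal E_K=(K+\calR_k(K)^2+\calR_k(-K)^2)/L$.

\begin{proposition}\label{p:comp}
For $K\le cL$ and every measurable functional $F\ge0$ of nonnegative paths on $[-K,K]$,
\begin{equation}\label{e:up}
\Ex F(R)\le\Ex\big[F(\calR_k)e^{C\mathcal E_K}\big].
\end{equation}
If in addition $F$ is bounded, continuous and nonincreasing, then
\begin{equation}\label{e:low}
\Ex F(R)\ge\Ex\big[F(\calR_k)e^{-C\mathcal E_K}\big].
\end{equation}
\end{proposition}

\begin{proof}
In this proof we replace $S$ by $S(L\,\cdot)/\sqrt{kL}$ and $K$ by $K/L$. The form \eqref{e:gibbs} is preserved, the bridge becomes standard, and $1+\sup_{|x|\le5}R(x)\le\Theta$. We assume $K\le1/4$, and write $\calR=\calR_1$ and $\varrho=\calR(K)+\calR(-K)$.

\step1 We first decompose the weight. Fix $j\in\mathbb Z$, put $J=[j,j+1]$ and $(a,b)=(j-2,j+3)$, and condition on $\calG$. For $z>z_0$ define
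\[
\zeta=1+z-\min(S(a),S(b)),\qquad w_0=\exp\Big(-\int_a^bU(y,z)\,dy\Big),
\]
and
\[
w_+(x)=\mathbf E\exp\Big(-\int_x^b\big[U(y,z-\rho(y))-U(y,z)\big]dy\Big),
\]
where the last expectation is over a Bessel bridge $\rho$ from $(x,0)$ to $(b,z-S(b))$. Define $w_-(x)$ symmetrically on $[a,x]$. We suppress the dependence on $z$.

The integrand in $w_+$ is nonnegative and increasing in $\rho(y)$. By the Markov property and (B1), for $x\le x'$ the conditional expectation of the exponential given $\rho|_{[x,x']}$ is at most $w_+(x')$. In particular $w_+$ is nondecreasing, and likewise $w_-$ is nonincreasing. Put
\[
\pi_K(m,z)=Z^{-1}q(m,z)\,w_0\,w_-(m-K)\,w_+(m+K).
\]
By (B2), $\pi_0$ is the conditional density of $(M,S(M))$ on $J\times(z_0,\infty)$. Moreover:
\begin{equation}\label{e:struct}
\parbox{0.85\textwidth}{given $\calG$, $M\in J$ and $S(M)$, the two halves of $R$ on $[a-M,b-M]$ are independent Bessel bridges, each reweighted by a nonincreasing functional.}
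\end{equation}

Consider a Bessel bridge of length $u$ from $0$ to $r$. On $[0,K]$ its density with respect to the Bessel process depends only on the value $x$ at time $K$, and equals
\[
\Big(\frac u{u-K}\Big)^{3/2}\exp\Big(-\frac{x^2}{2(u-K)}-\frac{r^2K}{2u(u-K)}\Big)\frac{\sinh(xr/(u-K))}{xr/(u-K)}.
\]
For our two bridges $u\in[2,3]$ and $r\le\zeta$. Since $1\le\sinh(y)/y\le\cosh y$, the product $D$ of their two densities satisfies
\begin{equation}\label{e:D}
e^{-\varrho^2-2K\zeta^2}\le D\le e^{2K}\cosh(\zeta\varrho).
\end{equation}

For nonincreasing $F$, \eqref{e:struct} and association show that the reweighting can only increase the mean of $F$. At $z=S(M)$ we have $\zeta\le\Theta$. Summing over $j$ gives $\Ex F(R)\ge\Ex[e^{-2K\Theta^2}]\,\Ex[F(\calR)e^{-\varrho^2}]$, and Jensen's inequality yields \eqref{e:low}.

For general $F\ge0$, condition the two bridges on their values in $[m-K,m+K]$. The bound on the conditional expectation noted above gives
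\begin{equation}\label{e:pre}
\Ex[F(R)\ind_{M\in J}\mid\calG]\le e^{2K}\,\Ex_{\calR}\Big[F(\calR)\int_{z_0}^\infty\!\!\int_J\cosh(\zeta\varrho)\,\pi_K(m,z)\,dm\,dz\Big],
\end{equation}
where $\Ex_\calR$ integrates only over $\calR$.

\step2 We claim that for every $z>z_0$,
\begin{equation}\label{e:key}
\int_J(\pi_K-\pi_0)(m,z)\,dm\le CK\zeta^5e^{CK\zeta^2}\,\Pr\Big(\max_{[a,b]}S\ge z\,\Big|\,\calG\Big).
\end{equation}
The integrand is nonnegative. Let $\delta=\max(K,\zeta^{-2}/4)\le1/4$, and cover $J$ by at most $8\zeta^2$ subintervals of length $\delta$. Fix one of them, $I=[x_1,x_2]$. Write
\[
w_-(m-K)w_+(m+K)-w_-(m)w_+(m)=w_-(m-K)\,w_+[m,m+K]-w_+(m)\,w_-[m-K,m].
\]
By monotonicity, $\int_Iw_+[m,m+K]\,dm\le\int_{x_2}^{x_2+K}w_+\le Kw_+(x_2+\delta)$, and similarly for $w_-$. Therefore
\begin{equation}\label{e:tele}
\int_I(\pi_K-\pi_0)\,dm\le2K\sup_{m\in I}q(m,z)\cdot Z^{-1}w_0\,w_-(x_1-\delta)\,w_+(x_2+\delta).
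\end{equation}

Let $\mathsf{Above}=\{S\ge z\text{ on }[x_1-\delta,x_2+\delta]\}$. On this event, $U(y,S(y))\le U(y,z)$ on that interval. Given the path there, the two outer pieces are under $\mathbf P$ independent Brownian bridges started at or above $z$. By (B1) they dominate the paths $z-\rho$ that define $w_\pm$. It follows that
\begin{equation}\label{e:above}
Z\,\Pr(\mathsf{Above}\mid\calG)=\mathbf E[W\ind_{\mathsf{Above}}]\ge\mathbf P(\mathsf{Above})\,w_0\,w_-(x_1-\delta)\,w_+(x_2+\delta).
\end{equation}

It remains to bound $\mathbf P(\mathsf{Above})$ from below. Fix $m\in I$, put $v=4\delta\zeta\le\zeta$, and condition on $S(m)=y\in[z+v,z+2v]$. The conditional mean of the path has slopes of size at most $(\zeta+2v)/2$. Within distance $2\delta$ of $m$ it is therefore at least
\[
z+v-\delta(\zeta+2v)\ge z+\delta\zeta\ge z+\sqrt\delta/2.
\]
So $\mathsf{Above}$ has conditional probability at least $c$. Also $\varphi_m(y)\ge e^{-C\delta\zeta^2}\varphi_m(z)$, where $\delta\zeta^2\le1+K\zeta^2$. Since $v\ge\zeta^{-1}$, and $q(m,z)\le\zeta^2\varphi_m(z)$ by \eqref{e:q}, we get
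\[
\mathbf P(\mathsf{Above})\ge c\,\zeta^{-3}e^{-CK\zeta^2}q(m,z).
\]
Together with \eqref{e:above}, this bounds the right side of \eqref{e:tele} by $CK\zeta^3e^{CK\zeta^2}\Pr(\mathsf{Above}\mid\calG)$. Summing over $I$ proves \eqref{e:key}.

\step3 We now sum over $j$, with $\varrho$ held fixed. If $\max_{[a,b]}S\ge z>z_0$, then $M\in(a,b)$ and $\zeta\le\Theta$. The set of such $z$ has length at most $\Theta$, and $M\in(a,b)$ for at most five values of $j$. Hence \eqref{e:key} gives
\[
\sum_j\Ex\int_{z_0}^\infty\!\!\int_J\cosh(\zeta\varrho)\,\pi_K\,dm\,dz\le\Ex\Big[\cosh(\Theta\varrho)\big(1+CK\Theta^6e^{CK\Theta^2}\big)\Big].
\]
Lemma \ref{l:mode} gives $\Ex\Theta^{2n}\le C^nn!$, so $\Ex\cosh(\Theta\varrho)\le e^{C\varrho^2}$ for every $\varrho\ge0$. For $K\le c$, the Cauchy--Schwarz inequality now bounds the right side by $(1+CK)e^{C\varrho^2}$. Inserting this in \eqref{e:pre} proves \eqref{e:up}.
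\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bessel}]
The density bound is \eqref{e:up}. For small $K/L$ it bounds the total variation distance by $\Ex[e^{C\mathcal E_K}-1]$, which is at most $CK/L$ by Brownian scaling. For larger $K/L$ the bound is trivial. Finally, if $K\ge2\Xi L$ then $R(K)\ge S(0)-S(M+K)\ge K^2/16\tau$. So $R(K)/\sqrt K\to\infty$ in probability when $K/L\to\infty$, whereas the law of $\calR_k(K)/\sqrt K$ is fixed.
\end{proof}

\section{Proof of the sharp localization theorem}\label{s:rate}

We work in the setting \eqref{e:setup} with $f\propto e^S$, so that $\hat f\propto e^{-R}$.

\subsection{The deep tail}

\begin{proposition}\label{p:deep}
Fix $\epsilon\in(0,1]$ and put $\ell=\epsilon L$. For $\tau\ge1$, we have $\Ex\int_{|x|>\ell}\hat f\le CL^{-1/2}$.
\end{proposition}

\begin{proof}
We may assume $\ell\ge3$. Let $\Gamma=\int_{|x|>\ell}e^{-R(x)}dx$.

\step1 We show that $\Ex\Gamma\le CL^{-1/2}$. The part of $\Gamma$ where $R>\sqrt\ell$ is at most $e^{-\sqrt\ell/2}\int e^{-R/2}\le Ce^{-\sqrt\ell/2}\,\Xi L$, whose mean is small enough. The remaining part is $\int_\R\gamma(x)\,dx$, where
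\[
\gamma(x)=e^{S(x)-S(M)}\ind\{|x-M|>\ell,\ S(M)-S(x)\le\sqrt\ell\}.
\]
Fix $x$ and use \eqref{e:gibbs} on $(a,b)=(x-\ell,x+\ell)$. Put $\zeta=1+(z_0-\min(S(a),S(b)))/\sqrt\ell$. If $\gamma(x)>0$, then $S(M)=z_0$ and the event $\mathsf{Below}=\{S\le z_0\text{ on }[a,b]\}$ holds.

Let $0\le r\le\sqrt\ell$. The reflection principle gives $\mathbf P(\mathsf{Below}\mid S(x)=z_0-r)\le Cr^2\zeta^2/\ell$. Since $W$ is increasing and $\mathsf{Below}$ is decreasing, (B1) gives
\[
\mathbf E[W\ind_{\mathsf{Below}}\mid S(x)=z_0-r]\le Cr^2\zeta^2\ell^{-1}\,\mathbf E[W\mid S(x)\ge z_0].
\]
The Gaussian density of $S(x)$ at $z_0-r$ is at most $C\ell^{-1/2}e^{C\zeta}\,\mathbf P(S(x)\ge z_0)$, by comparison with its values on $[z_0,z_0+\sqrt\ell]$. Integrating against $e^{-r}dr$ and dividing by $Z$, we obtain
\[
\Ex[\gamma(x)\mid\calG]\le C\ell^{-3/2}e^{C\zeta}\,\Pr(S(x)\ge z_0\mid\calG).
\]
On $\{S(x)\ge z_0\}$ we have $|x-M|\le\ell$ and $\zeta\le C\Theta$. Thus $\int\Ex\gamma(x)\,dx\le C\ell^{-1/2}\Ex e^{C\Theta}\le CL^{-1/2}$.

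\step2 The mass to be bounded is at most $\min(1,\Gamma e^{\sup_{[0,1]}R})$. Apply \eqref{e:struct}, which holds for any unit of length, with the unit $\ell/3$. On $\{M\in J\}$ we have $(a,b)\subset[M-\ell,M+\ell]$, so $\Gamma$ is determined by $\calG$, $M$ and $S(M)$. Given these, $R$ on $[0,b-M]$ is dominated by a Bessel bridge of length at least $2\ell/3$ ending at $S(M)-S(b)$. If this end value is at most $\ell$, the conditional mean of $e^{\sup_{[0,1]}R}$ is at most $C$, by (B1). The end value exceeds $\ell$ with probability at most $\Pr(\Theta>\epsilon\sqrt L)\le Ce^{-cL}$. So the expected mass is at most $C\,\Ex\Gamma+Ce^{-cL}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rate}}

\step1 We prove the upper bound, for which we may assume that $\tau$ is large. Fix a small $\epsilon>0$, put $K_j=2^j$ and $\epsilon_j=K_j/L$, and let $j_*$ be the largest index with $\epsilon_{j_*}\le\epsilon$. For a path $\rho\ge0$ and $j\ge1$ define
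\[
\calA_0=\int_{-1}^1e^{-\rho},\qquad\calA_j=\int_{K_{j-1}<|x|\le K_j}e^{-\rho},\qquad\chi_j=1+\frac{\rho(K_j)^2+\rho(-K_j)^2}{K_j}.
\]
In the expectations below, $\rho=\calR_k$. For a small $c_0>0$,
\begin{equation}\label{e:bes}
\Ex\big[\calA_j\calA_0^{-4}e^{c_0\chi_j}\big]\le CK_j^{-1/2}.
\end{equation}
To see this, take $x\in[K_{j-1},K_j]$ and use $\calA_0\ge\int_{-1}^0e^{-\rho}$. The factors that involve the left half of $\rho$ are independent of the right half and have bounded mean. On the right, $\rho(K_j)\le\rho(x)+\sqrt k\,|\mathbf B[x,K_j]|$, and $\rho(x)$ has density at most $CK_j^{-3/2}r^2e^{-r^2/2kK_j}$. So the point $x$ contributes at most $CK_j^{-3/2}$. Negative $x$ are symmetric.

Let $D_j$ be the density in Theorem \ref{t:bessel} for $K=K_j$. If $\epsilon$ is small, then $(D_j-1)^+\le C\epsilon_je^{c_0\chi_j}$. Since $\calA_0\le2$, \eqref{e:bes} gives
\[
\Ex\big[\calA_j(1+\calA_0^{-1})(D_j-1)^+\big]\le C\epsilon_jK_j^{-1/2}.
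\]
The functional $\calA_j$ is nonincreasing, so \eqref{e:low} gives $\Ex[\calA_j(1-D_j)]\le C\epsilon_j\Ex[\calA_j\chi_j]\le C\epsilon_jK_j^{-1/2}$. Adding the last two bounds shows that $\Ex[\calA_j(1-D_j)^+]\le C\epsilon_jK_j^{-1/2}$. By H\"older's inequality,
\[
\Ex[\calA_j\calA_0^{-1}(1-D_j)^+]\le\Ex[\calA_j\calA_0^{-4}]^{1/4}\,\Ex[\calA_j(1-D_j)^+]^{3/4}.
\]
Altogether,
\begin{equation}\label{e:annulus}
\Ex\big[\calA_j\calA_0^{-1}|D_j-1|\big]\le C\epsilon_j^{3/4}K_j^{-1/2}=CK_j^{1/4}L^{-3/4}.
\end{equation}

Let $F$ be a function of a probability density that is $1$-Lipschitz in $L^1$. We may assume $|F|\le2$. Let $F_j(\rho)$ be its value at the density proportional to $e^{-\rho}\ind_{[-K_j,K_j]}$. Then $|F_j-F_{j-1}|\le2\calA_j/\calA_0$. Using Theorem \ref{t:bessel} for $F_0$ and \eqref{e:annulus} for the differences,
\[
|\Ex F_{j_*}(R)-\Ex F_{j_*}(\calR_k)|\le CL^{-1}+C\sum_{j\le j_*}K_j^{1/4}L^{-3/4}\le CL^{-1/2}.
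\]
Truncating a density at $K_{j_*}$ changes $F$ by at most twice the mass removed. This mass has mean at most $CL^{-1/2}$, by Proposition \ref{p:deep} for $\hat f$ and by \eqref{e:bes} for $r_k$. Kantorovich duality gives $\calW(\hat f,r_k)\le CL^{-1/2}=C\tau^{-1/3}$.

\step2 We prove the lower bound, for every $\tau>0$. Let $\Psi_K(f)=\iint_{|x-y|>K}f(x)f(y)\,dx\,dy$. This functional is translation invariant and $2$-Lipschitz.

We bound it for the polymer by the well-known tilt symmetry. Let $m(\lambda)$ be the mean of the density proportional to $e^{S(x)+\lambda x}$. It is nondecreasing in $\lambda$, and $m'(0)$ is the variance of $f$. Stationarity of $S(x)+x^2/2\tau$ shows that $m(\lambda)$ has the law of $m(0)+\lambda\tau$. Hence, for $\lambda>0$,
\[
\Ex[m(\lambda)-m(0)]=\int_\R\big[\Pr(m(\lambda)>u)-\Pr(m(0)>u)\big]du=\lambda\tau.
\]
Fatou's lemma gives $\Ex m'(0)\le\tau$, so $\Ex\Psi_K(\hat f)\le2\tau/K^2$.

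Next let $K\ge1$ and $x\in[K,2K]$, so that $\Pr(\calR_k(x)\le1)\ge cK^{-3/2}$. Given $\mathbf B(x)$, the vector $\mathbf B(y)$ is Gaussian with variance at least $\frac12\min(|y|,|y-x|)$ in each coordinate. Therefore
\[
\Ex[e^{-\calR_k(y)}\mid\mathbf B(x)]\le C(1+\min(|y|,|y-x|))^{-3/2},
\]
and the conditional mean of $\int_\R e^{-\calR_k}$ is at most $C$. The left half of $\calR_k$ is independent of $\mathbf B(x)$. So, given $\calR_k(x)\le1$, with probability at least $1/2$ we have both $\int_\R e^{-\calR_k}\le C$ and $\int_{-1}^0e^{-\calR_k}\ge c$. This yields
\[
\Ex\Psi_K(r_k)\ge\int_K^{2K}\Ex\Big[r_k(x)\int_{-1}^0r_k\Big]dx\ge cK^{-1/2}.
\]
Thus $2\calW(\hat f,r_k)\ge cK^{-1/2}-2\tau K^{-2}$. Take $K$ to be a large constant times $(1+\tau)^{2/3}$.

\step3 The lower bound shows that convergence in law forces $\tau\to\infty$. Conversely, let $\tau\to\infty$. By Theorem \ref{t:bessel} we can couple $R$ and $\calR_k$ so that they agree on $[-\sqrt L,\sqrt L]$ with probability tending to one. By Step 1, both densities have mass $o(1)$ in probability outside this interval. Their ratio on the interval is then a constant that tends to one. This gives convergence in $\calX$. \qed

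\section{Stability under a change of boundary conditions}\label{s:stab}

In this section $n\to\infty$. The polymer lives on the time interval $[-s,s']$, where $s/n$ and $s'/n$ stay in a compact subset of $(0,\infty)$, and we observe it at time $0$. \emph{Data at scale $n$} are sequences of probability measures supported in $[-An^{2/3},An^{2/3}]$ for a fixed $A$. Random data are allowed if they are jointly independent of the noise in the time interval of the polymer. Put
\[
h^\mu(y)=\log\int\calZ(x,-s;y,0)\,\mu(dx),\qquad\tilde h^\nu(y)=\log\int\calZ(y,0;x,s')\,\nu(dx).
\]
Let $S^{\mu,\nu}=h^\mu+\tilde h^\nu$ and $f^{\mu,\nu}\propto\exp S^{\mu,\nu}$.

\subsection{A priori bounds}

\begin{lemma}\label{l:sheet}
For all $x,y\in\R$, we have $|\Phi_n(x,y)+(x-y)^2/2|\le\fC\log(2+|x|+|y|)$.
\end{lemma}

\begin{proof}
For $x,y\in[0,1]$, \eqref{e:tp} gives
\[
\Phi_n(x,0)+\Phi_n(0,y)-\Phi_n(0,0)\le\Phi_n(x,y)\le\Phi_n(x,1)+\Phi_n(0,y)-\Phi_n(0,1).
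\]
By Proposition \ref{p:kpz} and Lemma \ref{l:osc}, $\sup_{[0,1]^2}|\Phi_n|$ has an exponential tail, uniformly in $n\ge1$. Now use stationarity and a union bound over unit squares.
\end{proof}

Consequently, simultaneously for all data with a given $A$,
\begin{equation}\label{e:parab}
n^{-1/3}S^{\mu,\nu}[0,n^{2/3}y]\le\fC-cy^2\ \ \text{for all $y$},\qquad n^{-1/3}S^{\mu,\nu}[0,n^{2/3}y]\ge-\fC\ \ \text{for $|y|\le1$}.
\end{equation}
So the modes of $f^{\mu,\nu}$, and all but $o(1)$ of its mass, lie within $\fC n^{2/3}$ of the origin.

The next lemma confines a polymer that crosses a strip. It is a positive temperature version of an argument in \cite{DSV}.

\begin{lemma}\label{l:conf}
Let $T\to\infty$ and $N\ge T^{2/3}$. Let $h,\tilde h,B_1,B_2$ be continuous processes on $[-N,N]$, jointly independent of the noise in the time interval $[0,T]$. Assume that the increments of $(B_1,B_2)$ are contiguous to those of two independent Brownian motions, and that $h-B_1$ and $\tilde h-B_2$ have oscillation at most $\fC T^{1/3}$. Let $m$ maximize $B_1+B_2$. Then for each $\e>0$ there is $\kappa$ with the following property. For large $T$, the probability density on $[-N,N]^2$ proportional to $e^{h(x)}\calZ(x,0;y,T)e^{\tilde h(y)}$ gives expected mass at least $1-\e$ to $[m-\kappa T^{2/3},m+\kappa T^{2/3}]^2$.
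\end{lemma}

\begin{proof}
Measure positions from $m$ in units of $T^{2/3}$, and heights from their values at $m$ in units of $T^{1/3}$. Then
\[
(B_1+B_2)(x)\le\fC-|x|^{2/5},\qquad|B_i[x,y]|\le\fC(1+|x-y|)\log(2+|x|+|y|).
\]
Indeed, these bounds hold on all of $\R$ for $\frac12(-\calR_2\pm\mathcal B)$, the first by the rate of escape of three-dimensional Brownian motion. They transfer by (B3) and contiguity.

Since $m$ is independent of the strip, Lemma \ref{l:sheet} applies around $m$. Up to a common additive constant, the log-density divided by $T^{1/3}$ is therefore at most
\[
-|x|^{2/5}-\tfrac12(x-y)^2+\fC(1+|x-y|)\log(2+|x|+|y|)\le\fC'-\tfrac14(|x|+|y|)^{2/5},
\]
with $\fC'$ tight. It is at least $-\fC'$ on a unit square in the domain with a corner at the origin. Integrating these two bounds proves the lemma.
\end{proof}

\subsection{Coalescence}
We compare all boundary conditions with two stationary solutions. This technique comes from last passage percolation \cite{CP,BBS2}, as does the use of independence between one solution on the left and the other on the right \cite{BBS1}.

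\begin{lemma}\label{l:coal}
Fix $A$, and let all data be supported in $[-An^{2/3},An^{2/3}]$.

\emph{(a)} If $\ell=o(n^{2/3})$, then $\sup_\mu\osc_{[-\ell,\ell]}(h^\mu-h^{\delta_0})\to0$ in probability.

\emph{(b)} For each $\e>0$ there are $\eta>0$, a family $\mathcal I$ of boundedly many deterministic intervals of length $3\eta n^{2/3}$, and a Brownian motion $V$ on an extended probability space, with diffusion coefficient $2$ and drift $O(n^{-1/3})$, with the following property. For large $n$, with probability at least $1-\e$, every mode of every $f^{\mu,\nu}$ lies in the middle third of some $I\in\mathcal I$ for which
\[
\sup_{\mu',\nu'}\osc_I(S^{\mu',\nu'}-V)\le4/n.
\]
\end{lemma}

\begin{proof}
By \eqref{e:parab}, choose $A'$ so that all modes lie in $[-A'n^{2/3},A'n^{2/3}]$ with probability at least $1-\e/4$. Call $[-(A'+2)n^{2/3},(A'+2)n^{2/3}]$ the window.

\step1 Let $\lambda=\theta n^{-1/3}$. Start the pair of Proposition \ref{p:hor} at time $-s$, independently of the noise, and let $Y^\pm$ denote the solutions at time $0$. Let $P_y^\pm$ be the quenched law of the starting point $x$ of the polymer that has the corresponding initial condition and ends at $(y,0)$. Put $a=An^{2/3}$. For $y<y'$, the ratio $\psi(x)=\calZ(x,-s;y',0)/\calZ(x,-s;y,0)$ is nondecreasing by \eqref{e:tp}. Hence
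\[
e^{Y^+[y,y']}=\int\psi\,dP^+_y\ge P_y^+(x\ge a)\,\psi(a)\ge P_y^+(x\ge a)\,e^{h^\mu[y,y']}.
\]
In the same way, $e^{-Y^-[y,y']}\ge P^-_{y'}(x\le-a)\,e^{-h^\mu[y,y']}$.

In units of $n^{2/3}$, the density of $P_y^+$ is proportional to $\exp(n^{1/3}(\theta x+g_y(x)))$, where $g_y$ is a standard Brownian motion plus a scaled sheet. For $y$ in the window, Lemma \ref{l:sheet} gives $g_y(x)\le\fC-cx^2$ for all $x$, and $g_y\ge-\fC$ on $[A+1,A+2]$. Here $\fC$ is tight uniformly in $\theta$. Thus $P_y^+(x<a)\le Ce^{n^{1/3}(2\fC-\theta)}$, and the same bound holds for $P_y^-(x>-a)$.

Fix a large $\theta$. For large $n$, with probability at least $1-\e/8$,
\begin{equation}\label{e:sand}
Y^-[y,y']-\tfrac1n\le h^\mu[y,y']\le Y^+[y,y']+\tfrac1n
\end{equation}
for all $\mu$ and all $y<y'$ in the window. By time reversal, the same holds for $\tilde h^\nu$ with an independent pair $\tilde Y^\pm$. Put $V^\pm=Y^\pm+\tilde Y^\pm$.

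\step2 The function $Y^+-Y^-$ is nondecreasing. Let $\Delta_I$ be its increment over a deterministic interval $I=[x_1,x_2]$ in the window. In the notation of Proposition \ref{p:hor},
\[
\Delta_I=\log\Big(1+Q(x_1)^{-1}\int_Ie^{(B^+-B^-)[x_1,x]}dx\Big)\le Q(x_1)^{-1}|I|e^{\sigma},
\]
where $\sigma=\sup_{x\in I}(B^+-B^-)[x_1,x]$ is independent of $Q(x_1)$. A Gamma variable with shape $2\lambda\le1$ exceeds $e^{-u}$ with probability at most $C\lambda(1+u)$ for $u\ge0$. Therefore
\begin{equation}\label{e:delta}
\Pr(\Delta_I>1/n)\le C\lambda\big(\log n+\sqrt{|I|}+\lambda|I|\big).
\end{equation}
With \eqref{e:sand}, and since $\e$ is arbitrary, this proves (a).

\step3 Let $\mathcal I$ consist of the intervals $n^{2/3}[(i-1)\eta,(i+2)\eta]$ whose middle third meets $[-A'n^{2/3},A'n^{2/3}]$. There are at most $C/\eta$ of them. For small $\eta$, with probability at least $1-\e/4$, we have $\osc_IV^\pm\le\eta^{2/5}n^{1/3}$ for all $I\in\mathcal I$.

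Suppose that this event and both sandwich bounds hold, and that $I=[x_1,x_2]$ contains a mode $M$ of some $f^{\mu,\nu}$. Within the window, we then have $V^-(y)\le V^-(M)+2/n$ for $y\ge M$, and $V^+(y)\le V^+(M)+2/n$ for $y\le M$. So for large $n$ both of the following events occur:
\begin{align*}
\mathsf{Right}_I&=\{V^-(y)-V^-(x_2)\le2\eta^{2/5}n^{1/3}\text{ for all }y\in[x_2,x_2+n^{2/3}]\},\\
\mathsf{Left}_I&=\{V^+(y)-V^+(x_1)\le2\eta^{2/5}n^{1/3}\text{ for all }y\in[x_1-n^{2/3},x_1]\}.
\end{align*}
Each has probability at most $C\eta^{2/5}$, where $C$ depends on $\theta$. By Proposition \ref{p:hor} and the independence of Brownian increments, $\mathsf{Left}_I$, $\mathsf{Right}_I$ and the pair $(\Delta_I,\tilde\Delta_I)$ are mutually independent. By \eqref{e:delta}, the probability that some $I\in\mathcal I$ satisfies $\mathsf{Left}_I$, $\mathsf{Right}_I$ and $\max(\Delta_I,\tilde\Delta_I)>1/n$ is at most
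\[
C\eta^{-1}\eta^{4/5}\eta^{1/2}+o(1)=C\eta^{3/10}+o(1).
\]
This is less than $\e/4$ for small $\eta$ and large $n$. When $\max(\Delta_I,\tilde\Delta_I)\le1/n$, \eqref{e:sand} gives (b) with $V=V^-$.
\end{proof}

\subsection{Equivalent boundary conditions}
For data $\mu$ at scale $n$ and continuous $g$, define
\[
\Lambda_\mu(g)=n^{-1/3}\log\int e^{n^{1/3}g(n^{-2/3}x)}\mu(dx).
\]
Call $\mu$ and $\mu'$ \emph{equivalent} if $\Lambda_\mu(g)-\Lambda_{\mu'}(g)\to0$ in probability for every Lipschitz $g$.

\begin{proposition}\label{p:stab}
\emph{(a)} If $\mu,\mu'$ are equivalent and $\nu,\nu'$ are equivalent, then $\|f^{\mu,\nu}-f^{\mu',\nu'}\|_{L^1}\to0$ in probability.

\emph{(b)} For deterministic data, $\hat f^{\mu,\nu}$ is tight in $\calX$, and every limit point almost surely has $0$ as its unique mode.
\end{proposition}

\begin{proof}
Each $\Lambda_\mu$ is $1$-Lipschitz on the separable space $C[-A,A]$. By passing to a subsequence and conditioning, we may therefore take the data to be deterministic. Along a further subsequence, $s/n$ and $s'/n$ converge, and so do $\Lambda_\mu$ and $\Lambda_\nu$, uniformly on compact subsets of $C[-A,A]$. By Bryc's theorem \cite[Theorem 4.4.2]{DeZe}, each limit has the form $g\mapsto\max(\phi+g)$ with $\phi$ upper semicontinuous and $\max\phi=0$.

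Proposition \ref{p:fp} now shows that, after subtracting constants,
\begin{equation}\label{e:macro}
n^{-1/3}(h^\mu,\tilde h^\nu)(n^{2/3}\,\cdot)\to(\mathfrak h,\tilde{\mathfrak h})
\end{equation}
in law, locally uniformly. The two limits are independent, and their increments are locally absolutely continuous with respect to Brownian motion. The convergence holds jointly for $(\mu',\nu')$, with the same limit. By \eqref{e:parab} and absolute continuity, $\mathfrak h+\tilde{\mathfrak h}$ has a unique maximizer. Let $M$ be the leftmost mode of $f^{\mu,\nu}$. Laplace's method and \eqref{e:parab} show that, for every $\eta>0$, both densities have mass $o(1)$ in probability outside $[M-\eta n^{2/3},M+\eta n^{2/3}]$.

Fix $\e$, and let $I$ be the interval that Lemma \ref{l:coal}(b) provides for $M$. On the event of that lemma, both densities are within $o(1)$ in $L^1$ of the density proportional to $e^V\ind_I$. This proves (a).

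For (b), let $m_I$ maximize $V$ on $I$. By Girsanov's theorem and (B3), for each fixed $I\in\mathcal I$ the path $V(m_I)-V(m_I+\cdot)$ on $I-m_I$ is the restriction of a process $\rho_I$ whose law is contiguous to that of $\calR_2$. For the interval selected above, $\rho_I(M-m_I)\le4/n$. Since $\calR_2$ is transient and positive away from $0$, this forces $M-m_I\to0$ in probability. So on the event of the lemma, $\hat f^{\mu,\nu}$ is within $o(1)$ in $\calX$ of one of the boundedly many densities proportional to $e^{-\rho_I}$. These densities are tight, and their limit points are absolutely continuous with respect to the law of $r_2$. Letting $\e\to0$ proves (b).
\end{proof}

From now on we use repeatedly that conditioning the polymer on an event of quenched probability $1-p$ changes its density by at most $2p$ in $L^1$.

\begin{corollary}\label{c:move}
Let $T\to\infty$ with $T=o(n)$. Starting the polymer from $\mu$ at time $-s-T$ instead of $-s$ changes $f^{\mu,\nu}$ by $o(1)$ in $L^1$, in probability. The same holds at the other end.
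\end{corollary}

\begin{proof}
By \eqref{e:tp}, the position $X(-s)$ of the longer polymer lies stochastically between those of the polymers with both ends at $-An^{2/3}$ and with both ends at $An^{2/3}$. By \eqref{e:tight} with $\tau\le T$, we may therefore condition on $|X(-s)|\le(A+1)n^{2/3}$ at a cost $o(1)$. The density then becomes $f^{\mu',\nu}$, where
\[
\mu'(dy)\propto\ind\{|y|\le(A+1)n^{2/3}\}\int\calZ(x,-s-T;y,-s)\,\mu(dx)\,dy.
\]
By Lemma \ref{l:sheet} at scale $T$, we have $\log\calZ(x,-s-T;y,-s)=-T/24-(x-y)^2/2T+o(n^{1/3})$ in probability, uniformly over these $x,y$. For Lipschitz $g$, the integral of
\[
\exp\big(-(x-y)^2/2T+n^{1/3}g[n^{-2/3}x,n^{-2/3}y]\big)
\]
over the allowed $y$ lies between $c$ and $C\sqrt Te^{CTn^{-2/3}}$, so it is $e^{o(n^{1/3})}$. Hence $\mu'$ is equivalent to $\mu$, and Proposition \ref{p:stab}(a) applies.
\end{proof}

\section{Proof of the general and joint localization theorems}\label{s:last}

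Let $[f]$ be the class of a density modulo translations. We give classes the metric $\inf_a\|f(a+\cdot)-g\|_{L^1}$, and write $\bar\calW$ for the corresponding Wasserstein distance. A continuous density whose unique mode is $0$ is determined by its class. By Proposition \ref{p:stab}(b) and Theorem \ref{t:rate}, it is therefore enough to prove Theorems \ref{t:bdry} and \ref{t:joint} for the classes.

\subsection{Proof of Theorem \ref{t:bdry}}
We use the notation of Section \ref{s:stab} with $n=t$. By Theorem \ref{t:rate}, it suffices to show that $\bar\calW([f^{\mu,\nu}],[f^{\delta_0,\delta_0}])\to0$. Pass to a subsequence along which \eqref{e:macro} holds for both choices of data, and fix $\e>0$. The first two steps are carried out for both choices, with the same $A'$, $T$ and $\kappa$.

\step1 Let $T\to\infty$ with $T=o(n)$, to be specified shortly. Stretch the time interval to $[-s-T/2,s'+T/2]$. By Corollary \ref{c:move}, this changes the density at time $0$ by $o(1)$. In the stretched polymer, $(X(-T/2),X(T/2))$ has density proportional to
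\[
e^{h(x)}\calZ(x,-T/2;y,T/2)e^{\tilde h(y)},
\]
where $(h,\tilde h)$ is a copy of $(h^\mu,\tilde h^\nu)$ that is independent of the noise in $[-T/2,T/2]$. By \eqref{e:parab} there is $A'$, not depending on $T$, such that $|X(\pm T/2)|\le N:=A'n^{2/3}$ with annealed probability at least $1-\e$.

\step2 By \eqref{e:macro}, we can couple $(h,\tilde h)$ with $(B_1,B_2)=n^{1/3}(\mathfrak h,\tilde{\mathfrak h})(n^{-2/3}\,\cdot)$, independently of the strip, so that the differences have oscillation $o(n^{1/3})$ on $[-N,N]$ in probability. Choose $T$ with $T/n\to0$ so slowly that this oscillation is $o(T^{1/3})$. Let $m$ maximize $B_1+B_2$ on $[-N,N]$. By Lemma \ref{l:conf} there is $\kappa$ such that conditioning on $|X(\pm T/2)-m|\le\kappa T^{2/3}$ changes the density at time $0$ by at most $C\e$ in expected $L^1$ norm. After translation by $m$, the conditioned polymer on $[-T/2,T/2]$ has data at scale $T$. These data have densities proportional to $e^{h(m+\cdot)}$ and $e^{\tilde h(m+\cdot)}$ on $[-\kappa T^{2/3},\kappa T^{2/3}]$.

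\step3 The maximizer of $\mathfrak h+\tilde{\mathfrak h}$ on $[-A',A']$ is almost surely interior. By (B3), the pair $(\mathfrak h,\tilde{\mathfrak h})$ seen from this point is the restriction of a process with a fixed density with respect to the law of $\frac12(-\calR_2+\mathcal B,-\calR_2-\mathcal B)$. The latter law is scale invariant, and its germ $\sigma$-field at $0$ is trivial. By backward martingale convergence, the conditional expectation of the density given the path on $[-u,u]$ tends to one in $L^1$ as $u\to0$. Hence
\[
\big(T^{-1/3}B_i[m,m+T^{2/3}x]\big)_{i=1,2,\ |x|\le\kappa}
\]
converges in total variation, and its limit is the same for both choices of data.

Couple the two models so that these processes agree with probability tending to one, and give them the same noise in the translated strip. Their data at scale $T$ then have log-densities that differ by constants plus $o(T^{1/3})$, so they are equivalent. By Proposition \ref{p:stab}(a) at scale $T$, the two conditioned densities are within $o(1)$ of each other after translation. Thus $\limsup\bar\calW([f^{\mu,\nu}],[f^{\delta_0,\delta_0}])\le C\e$, which completes the proof. \qed

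\subsection{Proof of Theorem \ref{t:joint} and Corollary \ref{c:lln}}
We return to the point-to-point polymer on $[0,t]$.

\step1 Let $u$, $v-u$ and $t-v$ tend to infinity, and fix $\e>0$. We claim that there are $\kappa$ and a point $m$, determined by the noise outside the time interval $[u,v]$, such that eventually
\begin{equation}\label{e:window}
|X(u)-m|\le\kappa(v-u)^{2/3}\quad\text{and}\quad|X(v)-m|\le\kappa(v-u)^{2/3}
\end{equation}
with annealed probability at least $1-\e$. Put $\sigma=\min(u,t-v)$. By \eqref{e:tight}, $X(u)$ and $X(v)$ are of order at most $(\sigma+v-u)^{2/3}$ in probability. If $\sigma\le v-u$, take $m=0$. Otherwise take $N=A'\sigma^{2/3}$ with $A'$ large, and apply Lemma \ref{l:conf} with $B_1=h=\log\calZ(0,0;\cdot,u)$ and $B_2=\tilde h=\log\calZ(\cdot,v;0,t)$. The required contiguity follows from \eqref{e:contig} and independence.

After conditioning on \eqref{e:window} and translating by $m$, the polymer on $[u,v]$ has data at scale $v-u$ that are determined by the outside noise.

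\step2 Let $T\to\infty$ with $T=o(\min_j(s_{j+1}-s_j))$. Let $\calF$ be generated by the noise outside the time interval $[s_1-T,s_1+T]$, and apply Step 1 to this interval. Theorem \ref{t:bdry} holds along every sequence of data, and so it holds uniformly in the data. Applying it conditionally on $\calF$ and letting $\e\to0$, we find that for every Lipschitz function $F$ of the class,
\begin{equation}\label{e:cond}
\Ex\big[F([f_{s_1,t}])\,\big|\,\calF\big]\to\Ex F([r_2])\quad\text{in }L^1.
\end{equation}

\step3 Let $i\ge2$. We show that, along a subsequence, $f_{s_i,t}$ is within $C\e+o(1)$ in expected $L^1$ norm of an $\calF$-measurable density. Put $n=s_i-s_1$. We may assume that either $t-s_i\ge2cn$ for a fixed $c>0$, or $t-s_i=o(n)$.

In the first case, apply Step 1 to $[u,v]=[s_1-T,s_i+cn]$. The resulting data at scale $n$ are $\calF$-measurable. By Corollary \ref{c:move}, we may start the polymer from the same data at time $s_1+T$ instead of $u$, at a cost $o(1)$. The density so obtained is $\calF$-measurable.

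In the second case, put $u=s_1+T$ and choose $\ell$ with $(t-s_i)^{2/3}\ll\ell\ll n^{2/3}$. By \eqref{e:tight}, for large $A$ we may condition on $|X(u)|\le An^{2/3}$ and $|X(s_i)|\le\ell$ at a cost $C\e+o(1)$. By Lemma \ref{l:coal}(a), the conditioned density is within $o(1)$ of the one proportional to
\[
\calZ(0,u;x,s_i)\,\calZ(x,s_i;0,t)\,\ind\{|x|\le\ell\},
\]
which is $\calF$-measurable.

\step4 By \eqref{e:cond} and Step 3, for Lipschitz $F$ and $F'$,
\[
\Ex\big[F([f_{s_1,t}])\,F'([f_{s_2,t}],\dots,[f_{s_d,t}])\big]-\Ex F([r_2])\;\Ex F'([f_{s_2,t}],\dots,[f_{s_d,t}])\to0.
\]
Induction on $d$ proves Theorem \ref{t:joint}.

For Corollary \ref{c:lln}, take two independent uniform points of $J_t$. Their distances from each other and from $\{0,t\}$ tend to infinity in probability. By Theorem \ref{t:joint} with $d=1,2$, the first two moments of the average converge to $\Ex F(r_2)$ and $(\Ex F(r_2))^2$. This gives convergence in $L^2$. \qed

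\end{document}
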